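# Exact space and time correlation exponents in a model of biological evolution with long range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Bak–Sneppen model on a ring in which the neighbors of the least fit species are chosen with a probability decaying as $r^{-\alpha}$. Its jump exponent $\pi$ and first return exponent $\tau$ have so far been estimated by simulation. We prove that, in the limit of a large ring, a jump exceeds $r$ with probability of order $r^{1-\alpha}\log r$ for all $1<\alpha<2$, so that $\pi=\alpha$. We also prove that $\tau=\min\{3/2,\,1/(2\alpha-2)\}$ for $1<\alpha<3/2$, and that the activity is transient exactly when $\alpha<3/2$. The random neighbor value $\tau=3/2$ therefore persists up to $\alpha=4/3$, whereas simulations placed its end at $\alpha=1$. The proofs use no small parameter.

---

Self-organized criticality is recognized through power laws, but their exponents can seldom be calculated once a model has spatial structure. The Bak–Sneppen model of evolution [1] is a standard example. Two exponents describe the motion of its least fit species. The distance $r$ between successive minima has a distribution decaying as $r^{-\pi}$, and the time $n$ of first return to a site has one decaying as $n^{-\tau}$. For nearest neighbors on a chain, simulations give $\pi\approx3.2$ and $\tau\approx1.6$ [2]. The random neighbor (RN) version [3] is solvable and has $\tau=3/2$ [4].

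Cafiero et al. [5] connected these cases by drawing the neighbors with probability proportional to $r^{-\alpha}$. Gleiser, Tamarit and Cannas [6] measured $\pi$ and $\tau$ in this model. They reported the RN value of $\tau$ for $\alpha<1$, exponents varying with $\alpha$ for $1<\alpha\lesssim4$ with a minimum of $\tau$ near $\alpha=1.6$, and short range values beyond. A transient regime was seen numerically in [5,7]. The rigorous theory has dealt with fixed neighborhoods. It was developed by Meester and Znamenski [8], and Hénard recently obtained the stationary barrier distribution of the nearest neighbor model and avalanche tail bounds for the one-sided model [9]. We know of no earlier derivation of $\pi$ or $\tau$ for the long range model with $\alpha>1$.

In this letter we determine both exponents on intervals of $\alpha$. We use the avalanche hierarchy of [2,10] in the rigorous form given in [8]. Truncating the interaction at increasing distances follows Hutchcroft's treatment of long range percolation [11]. Our Lemma 2 is an analogue of the tree-graph inequalities [12], and Lemma 6 adapts a fluctuation argument from percolation [13].

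The model has $N$ species on a ring, each with a barrier. Only the order of the barriers matters, so we draw them from the exponential law $\mathrm{Exp}(1)$. At step $i$ the site $X_i$ with the lowest barrier is *selected*, and the barriers on $X_i+A_i$ are *updated*, that is, redrawn independently. The sets $A_i$ are independent copies of $A=\{0,Y_1,\dots,Y_{K-1}\}$, with $K\ge2$ fixed. The nonzero offsets $Y_k$ are drawn, with or without replacement, with weights $|z|^{-\alpha}$.

We take $\alpha>1$ and put $\sigma=\alpha-1$. As $N\to\infty$ the law of $A$ converges in total variation to a symmetric law on subsets of $\mathbb Z$. With $D(z)=P(z\in A)$, it satisfies
$$P(Y_k=z_k\text{ for all }k)\le C\prod_k|z_k|^{-\alpha},\qquad D(z)\asymp|z|^{-\alpha}\quad(z\ne0).\tag{1}$$
Positive constants $c,C$, and those implied by $\asymp$, depend only on $\alpha$ and $K$.

Let $P_{\rm jump}(z)$ be the limit as $N\to\infty$ of the long-run fraction of steps with $X_{i+1}-X_i=z$. Let $P_{\rm ret}(k)$ be the corresponding limit for steps whose site is next selected exactly $k$ steps later. These are the spatial correlation and the first return distribution of [6]. Their existence is shown in Lemma 3.

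**Theorem 1.** *For $1<\alpha<2$ and $r\ge2$,*
$$\sum_{|z|>r}P_{\rm jump}(z)\asymp r^{1-\alpha}\log r .$$
*The lower bound holds for every $\alpha>1$. At $\alpha=2$ the sum is at most $Cr^{-1}\log^2r$.*

**Theorem 2.** *For $n\ge2$,*
$$\sum_{k>n}P_{\rm ret}(k)\asymp\begin{cases}n^{-1/2},&1<\alpha<4/3,\\ n^{-1/2}\log n,&\alpha=4/3,\\ n^{1-1/(2\alpha-2)},&4/3<\alpha<3/2.\end{cases}$$
*Moreover, $\sum_kP_{\rm ret}(k)<1$ for $1<\alpha<3/2$, and $\sum_kP_{\rm ret}(k)=1$ for $\alpha\ge3/2$.*

Both proofs rest on avalanches. On $\mathbb Z$, set all barriers to $+\infty$, perform step 1 at the origin, and continue until all barriers exceed $t$. This is the *$t$-avalanche*. Let $S$ be its number of steps, $\xi$ the set of updated sites and $V\subset\xi$ the set of selected sites. Let $\ell(x)\le m(x)$ count the selections and the updates of $x$. Put
$$\mu=ES,\quad \chi=E|\xi|\le K\mu,\quad g(x)=P(x\in\xi),\quad G=E\ell,\quad \Gamma=Em=G*D .$$
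The functions $g,G,\Gamma$ are even. We add a subscript for the level when needed, and a prime denotes an independent copy.

When the avalanche ends, the barriers on $\xi$ are, given its history, independent with law $t+\mathrm{Exp}(1)$. Hence, as $t$ increases, each $x\in\xi_t$ *rings* at rate one, and a ring appends an independent $t$-avalanche translated by $x$.

For $s<t$ the $t$-avalanche is also a succession of *pieces*. Given the earlier pieces, each is a translated $s$-avalanche. Every piece but the first starts from a barrier in $(s,t]$ left by an earlier one, and a piece leaves on average at most $(t-s)\chi_s$ such barriers. By Wald's identity the mean number of pieces is $\mu_t/\mu_s$, and
$$\mu_t\le\frac{\mu_s}{1-(t-s)\chi_s}\qquad\text{if }(t-s)\chi_s<1.\tag{2}$$
Let $t_c=\sup\{t:\mu_t<\infty\}$. By (2) and $\mu_t\ge e^t$, the function $\mu$ increases continuously from $1$ to $\infty$ on $[0,t_c)$. We always take $t<t_c$. Averaging over the rings gives, with a dot for $d/dt$,
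$$\dot\mu=\chi\mu,\qquad \dot G=g*G,\qquad \dot g=g*g-e,\qquad e(u)=\sum_xP(x,u\in\xi)\,g(u-x).\tag{3}$$
In particular $\chi/\mu$ is nonincreasing, and $dt=d\mu/(\chi\mu)$.

We need more general initial states. A *profile* is a function $y:\mathbb Z\to[0,\infty]$ that is finite at finitely many sites. The run from $y$ starts with independent barriers $y(x)+\mathrm{Exp}(1)$ and stops when all barriers exceed $t$. We write $y^B$ for $y$ set to zero on $B$, and $y^z=y^{\{z\}}$.

This run can be built level by level as a growing set $\zeta_s$, $0\le s\le t$. Site $x$ joins at level $y(x)$ if it has not joined earlier. Each site of $\zeta_s$ rings at rate one, performing an independent $s$-avalanche whose updated sites join $\zeta$. The rings may be placed beforehand on all sites as a Poisson process, only those falling in $\zeta$ being used.

Let $\eta^z$ be this process for the profile equal to $0$ at $z$ and $\infty$ elsewhere. With probability $b=1-e^{-t}$ it performs a $t$-avalanche from $z$, and otherwise it does nothing. Thus $E|\eta^z_s|\le\chi_s$.

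For bounded $f\ge0$ put $F=\sum_if(X_i,A_i)$. Let $H_f(y)$ be its mean in the run from $y$, and $h_f(z)$ its mean in an avalanche from $z$. We write $H$ for $H_f$ when $f=1$. The next two lemmas hold for every symmetric rule with $0\in A$ and $|A|\le K$, also on a ring, with constants depending only on $K$.

**Lemma 1.** *We have $0\le H_f(y^z)-H_f(y)\le b\,h_f(z)$. The nonnegative deficits $d_z(y)=b\mu-[H(y^z)-H(y)]$ satisfy*
$$\sum_zd_z(y)\le K\mu H(y).$$

*Proof.* Run $\zeta$ from $y$, and $\eta^z$ independently. Thin $\eta^z$ by ignoring each ring whose site belongs to $\zeta$ at the level of that ring. Every site in the union of $\zeta$ and the thinned process rings at rate one, so this union is the process started from $y^z$. Hence $H_f(y^z)-H_f(y)$ is the mean contribution of the rings that the thinned process uses. This proves the first claim.

A ring of $\eta^z$ is lost only if it lies at a site of $\eta^z_s\cap\zeta_s$, where $s$ is its level, or descends from such a ring. A ring together with all its descendants up to level $t$ forms a $t$-avalanche independent of the past. Therefore
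$$d_z(y)\le\mu_t\int_0^tE|\eta^z_s\cap\zeta_s|\,ds .$$
By independence and translation invariance, $\sum_zE|\eta^z_s\cap\zeta_s|\le\chi_sE|\zeta_s|$. Now use $\chi_s\le K\mu_s$ and $H(y)=\int_0^t\mu_sE|\zeta_s|\,ds$. ∎

Given the first $i$ steps of an avalanche, including the values of the selected barriers, the current barriers again have a profile $y_i$. If step $i$ selects a barrier of value $s$, then
$$\tilde y_i=\max(y_{i-1},s),\qquad y_i=\tilde y_i^{\,X_i+A_i},$$
with $\tilde y_1\equiv\infty$. These are the locking thresholds of [8]. For even $w\ge0$ define
$$Q_w(\phi)=\sum_{u,v}\phi(u)\phi(v)w(u-v).$$

**Lemma 2.** *With $\Gamma^2$ the pointwise square,*
$$ES^2\le C\mu^3,\qquad Em(u)^2\le C(\Gamma*\Gamma^2)(u),\qquad E[S\,m(u)]\le C\mu(\Gamma*\Gamma)(u),\tag{4}$$
$$EQ_w(m)\le C\mu\|\Gamma*\Gamma*w\|_\infty,\qquad E[S\,Q_w(m)]\le C\mu^3\|\Gamma*\Gamma*w\|_\infty.\tag{5}$$

*Proof.* After each step, reveal the next minimum by raising a level continuously from $0$. The conditional mean $M$ of $F$ is then a martingale of finite variation, continuous between steps. At step $i$ it jumps by $f(X_i,A_i)+H_f(y_i)-H_f(\tilde y_i)$, where its value after step 1 counts as the first jump. By Lemma 1 the jump lies between $0$ and
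$$\hat f(i)=f(X_i,A_i)+\sum_{a\in A_i}h_f(X_i+a).$$

Take three such martingales and apply the product rule. Apart from a local martingale, $M_1M_2$ grows by $\Delta M_1\Delta M_2$ at each step. Likewise $M_1M_2M_3$ grows by at most $M_1\Delta M_2\Delta M_3$ plus its two cyclic permutations, with $M_1$ evaluated after the step. Localization, Fatou's lemma and $M_1=E[F_1\mid\text{past}]$ give
$$E[F_1F_2]\le E\sum_i\hat f_1\hat f_2,\qquad E[F_1F_2F_3]\le E\Big[F_1\sum_i\hat f_2\hat f_3\Big]+\text{cyclic terms}.$$

For $F=S$ we have $\hat f\le2K\mu$. For $F=m(u)$ we have $\hat f_u(i)\le2\sum_{a\in A_i}\Gamma(u-X_i-a)$, because $\Gamma(0)\ge1$. Hence $\sum_i\hat f_u\le2(m*\Gamma)(u)$ and $\sum_i\hat f_u^2\le4K(m*\Gamma^2)(u)$, which gives (4). At each step we also have
$$\sum_{u,v}w(u-v)\hat f_u\hat f_v\le4K^2\|\Gamma*\Gamma*w\|_\infty .$$
This gives the first part of (5). For the second, the three cyclic terms sum to at most
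$$C\,ES^2\,\|\Gamma*\Gamma*w\|_\infty+C\mu\,EQ_{\Gamma*w}(m).$$
Apply the bounds just proved and $\|\Gamma\|_1\le K\mu$. ∎

We now pass from the ring to avalanches on $\mathbb Z$. A *pattern* is a translation invariant event concerning $k+1\ge2$ consecutive selected sites. Let $Z_t$ count its occurrences inside the $t$-avalanche. Let $Z^\times_t(x)$ count the occurrences that cross the junction when an independent $t$-avalanche is appended at $x$.

**Lemma 3.** *As $N\to\infty$, the long-run frequency of the pattern on the ring converges to*
$$\lim_{t\uparrow t_c}\frac{EZ_t}{\mu_t}=\int_0^{t_c}E\sum_{x\in\xi_t}Z^\times_t(x)\,\frac{dt}{\mu_t}.$$

*Proof.* On the ring, any $N$ consecutive steps have a probability bounded below of drawing only barriers above $t$, which leaves none below $t$. So $\mu^N_t<\infty$, and after a finite time the evolution is a succession of $t$-avalanches, independent and identically distributed up to rotation. At most $k$ occurrences start in one avalanche and end outside it. By the law of large numbers, and since $\mu_t^N\to\infty$ as $t\to\infty$, the frequency exists and lies within $k/\mu^N_t$ of $EZ^N_t/\mu^N_t$.

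Fix $T<t_c$. For $t\le T$ the ring avalanche converges in law to the avalanche on $\mathbb Z$, because the latter is finite. Suppose $\mu^N_s\to\mu_s$. By (2), $\mu^N_t$ is bounded for large $N$ when $t\le\min\{T,\,s+1/(4K\mu_T)\}$. By (4) the durations are then uniformly integrable, so $\mu^N_t\to\mu_t$ and $EZ^N_t\to EZ_t$. Starting from $s=0$, we reach $T$ in finitely many such moves. Now let $T\uparrow t_c$.

Finally, $Z_0=0$ and $\frac{d}{dt}EZ=\chi EZ+E\sum_{x\in\xi}Z^\times(x)$, which gives the integral. ∎

Summing over patterns, by monotone convergence, we obtain
$$\sum_{|z|>r}P_{\rm jump}(z)=\int_0^{t_c}E\,\#\{x\in\xi:|x-X_S|>r\}\,\frac{dt}{\mu},\tag{6}$$
$$\sum_{k>n}P_{\rm ret}(k)=\int_0^{t_c}\kappa_t(n)\frac{dt}{\mu},\qquad \kappa_t(n)=E\sum_{x\in\xi}\#\{u\in V\cap(x+V'):\text{lag}>n\}.\tag{7}$$
The lag is the number of steps from the last selection of $u$ in the first avalanche to its first selection in the appended one. An avalanche contains exactly $S-|V|$ returns, so also
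$$\frac{E|V_t|}{\mu_t}\ \downarrow\ 1-\sum_kP_{\rm ret}(k)\qquad(t\uparrow t_c).\tag{8}$$

We treat the spatial correlation first. Distances will be measured by the subadditive function $\rho_r(x)=\min(1,|x|/r)$. Write $\langle\phi,\rho_r\rangle=\sum_x\phi(x)\rho_r(x)$ and $\lambda_r=\langle D,\rho_r\rangle$. By (1), $\lambda_r\le Cr^{-\sigma}$ if $\sigma<1$, and $\lambda_r\le Cr^{-1}\log r$ for $r\ge2$ if $\sigma=1$. In all cases $\lambda_r\le Cr^{-\beta}$, where $\beta=\min(\sigma,1/2)$.

**Lemma 4.** *For all $\alpha>1$ and $r>0$,*
$$\langle g_t,\rho_r\rangle\le\chi_t\mu_t\lambda_r,\qquad\int_0^t\langle g_s,\rho_r\rangle\,ds\le\mu_t\lambda_r,\qquad\langle G_t,\rho_r\rangle\le\mu_t^2\lambda_r .$$

*Proof.* Call the barriers drawn at step $i$ the children of the barrier selected at that step. For $a\in A_i$, let $U_{i,a}$ be the set of sites ever occupied by the barrier drawn at $X_i+a$ or by its descendants. Each $x\in\xi$ is the sum of the offsets along a line of descent. Hence
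$$\sum_{x\in\xi}\rho_r(x)\le\sum_i\sum_{a\in A_i}\rho_r(a)\,|U_{i,a}| .$$
Condition on the first $i$ steps and build the rest of the run from $y_i$, level by level. New descendants are created only by rings at sites that hold a descendant or the original barrier. By induction over the rings, $U_{i,a}$ is contained in the set $\eta^{X_i+a}_t$ driven by the same rings. Its conditional mean size is therefore at most $\chi_t$, which proves the first bound.

The second bound follows from $\dot\mu=\chi\mu$. The third follows from the second, since (3) and subadditivity give $\frac{d}{dt}(\langle G,\rho_r\rangle/\mu)\le\langle g,\rho_r\rangle$. ∎

*Proof of Theorem 1.* For the upper bounds, consider the length of the closed tour made by the avalanche,
$$L=\sum_{i<S}\rho_r(X_{i+1}-X_i)+\rho_r(X_S).$$
When a ring at $x$ appends an avalanche of tour length $L'$, subadditivity shows that $L$ increases by at most $L'+2\rho_r(x)$. Thus $\frac{d}{dt}(EL/\mu)\le2\langle g,\rho_r\rangle/\mu$, and $L=0$ at $t=0$. Lemmas 3 and 4, together with $\langle g,\rho_r\rangle\le\chi$, give
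$$\sum_{|z|>r}P_{\rm jump}(z)\le2\int_1^\infty\min(1,\mu\lambda_r)\frac{d\mu}{\mu^2}\le C\lambda_r\log r .$$
This proves both upper bounds.

For the lower bound, let $r$ be large and take $t$ with $2\le\mu_t\le r^{\beta/4}$. Put $I=[-r,r]$, and let $\xi^{<i}$ be the set of sites updated before step $i$. For $i\ge2$ consider the event that $i\le S$, that $\xi^{<i}\subset I$, and that $A_i$ contains an offset longer than $5r$. On this event step $i$ updates a site $z$ with $|z|>4r$, so these events are disjoint.

Given step $i$, the set $\xi$ contains $\eta^z_t$, which with probability $b\ge c$ is an independent copy $z+\xi'$. The sets $\xi^{<i}$ and $z+(\xi'\cap I)$ are more than $2r$ apart. One of them therefore lies entirely at distance greater than $r$ from $X_S$. Hence
$$E\,\#\{x\in\xi:|x-X_S|>r\}\ge cr^{-\sigma}E\sum_{2\le i\le S}\mathbf 1\{\xi^{<i}\subset I\}\min(|\xi^{<i}|,|\xi'\cap I|).\tag{9}$$

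Dropping both restrictions to $I$ changes the last expectation by at most $\chi E[S;\xi\not\subset I]+\mu E|\xi\setminus I|$. By Cauchy–Schwarz, (4) and Lemma 4, this is at most
$$C\chi\mu\,(\mu^{3/2}\lambda_r^{1/2}+\mu\lambda_r)\le C\chi\mu\,r^{-\beta/8}.$$

To bound the unrestricted sum, choose $s$ with $\mu_s=\mu_t/2$. Then $t-s\ge(\log2)/\chi_t$ and $\chi_s\ge\chi_t/2$. Counting only steps appended between levels $s$ and $t$, the unrestricted expectation is at least
$$(t-s)\,\mu_s\,E\big[|\xi_s|\min(|\xi_s|,|\xi'_s|)\big]\ge\tfrac12(t-s)\mu_s\chi_s^2\ge c\chi_t\mu_t .$$
Here we symmetrized and used $(a+a')\min(a,a')\ge aa'$.

So (9) is at least $cr^{-\sigma}\chi\mu$. Insert this in (6). The integral of $\chi\,dt=d\mu/\mu$ over $2\le\mu\le r^{\beta/4}$ is of order $\log r$. This proves the lower bound for large $r$, and monotonicity extends it to all $r\ge2$. ∎

We turn to the first return time. The main estimate controls how often an avalanche meets itself. Define
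$$T(\mu)=\sum_{j\ge0:\ 2^{j\sigma}\le\mu}2^{j(3\sigma-1)} .$$
This is of order $1$, $\log(2\mu)$ or $\mu^{3-1/\sigma}$ according as $\sigma<1/3$, $\sigma=1/3$ or $\sigma>1/3$. The right side in Theorem 2 is thus of order $T(\sqrt n)/\sqrt n$.

**Lemma 5.** *If $1<\alpha<3/2$, then for all $t<t_c$,*
$$\|\Gamma\|_2\le C,\qquad\|\Gamma*\Gamma*\Gamma\|_\infty\le CT(\mu),\qquad E\sum_x\ell(x)^2\le C\mu,\qquad \chi\ge E|V|\ge c\mu .$$

*Proof.* We first compare two rules $A^-\subset A^+$, where $A^-$ is obtained from $A^+$ by discarding long offsets. Suppose that both have finite mean duration at level $t$, and that $f$ depends only on the selected site. Use rule $+$ for the first $n$ steps and rule $-$ afterwards, and telescope in $n$. This gives
$$E^+F-E^-F=E^+\sum_{i\le S}\Big[H_f^-\big(\tilde y_i^{\,X_i+A_i^+}\big)-H_f^-\big(\tilde y_i^{\,X_i+A_i^-}\big)\Big].\tag{10}$$
The remainder after $n$ steps is $O(nP^+(S\ge n))$ by Lemma 1, so it vanishes. The same identity holds for runs from a profile.

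Each term in (10) is nonnegative, so $\mu^-\le\mu^+$ and $H^-\le H^+$. Since $\mu^-$ diverges at its own threshold, that threshold is at least the one of rule $+$.

Let a superscript $j$ refer to the rule $A\cap(-2^j,2^j)$. For $j\ge1$ let $D_j$ be the restriction of $D$ to $2^{j-1}\le|z|<2^j$. By (1), $\|D_j\|_1\asymp2^{-j\sigma}$ and $\|D_j\|_\infty\le C2^{-j\alpha}$. Lemma 1 and (10) give
$$0\le G^j-G^{j-1}\le G^j*D_j*G^{j-1}.\tag{11}$$
The same comparison with the full rule shows that $G^j\uparrow G$.

We claim that $\mu^j_t\le C2^{j\sigma}$. By monotonicity we may assume $t\ge\min(1,t_c/2)$, so that $b\ge c$. Apply (10) to the rules $j-1$ and $j$ with $f=1$. Adding several sites increases $H^-$ at least as much as adding any one of them. The $i$-th term is therefore at least
$$\frac1K\sum_{z\in A_i^+\setminus A_i^-}\Big[b\mu^--d^-_{X_i+z}\big(\tilde y_i^{\,X_i+A_i^-}\big)\Big].$$
Average over $A_i$. The first part gives at least $c\mu^-2^{-j\sigma}$. For the deficits, use the product bound in (1) and sum over the long offset with the other offsets fixed. This leaves $A_i^-$ fixed, so Lemma 1 bounds the result by
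$$C2^{-j\alpha}\mu^-\big(H^-(\tilde y_i)+K\mu^-\big).$$
Moreover $H^-(\tilde y_i)\le H^+(y_i)$, which is the conditional mean of $S-i$. By (4), $E^+\sum_iH^-(\tilde y_i)\le E^+S^2\le C(\mu^+)^3$. Altogether,
$$\mu^j-\mu^{j-1}\ge\mu^j\mu^{j-1}\,2^{-j\sigma}\big[c_1-C_12^{-j}(\mu^j)^2\big].\tag{12}$$

Put $\Lambda=2^{1+\sigma}/c_1$. Since $\sigma<1/2$, there is $j_0$, independent of $t$, such that $C_1\Lambda^22^{j(2\sigma-1)}\le c_1/2$ for $j>j_0$. For such $j$, (12) shows that
$$\mu^j\le\Lambda2^{j\sigma}\quad\Longrightarrow\quad\mu^{j-1}\le\Lambda2^{(j-1)\sigma}.$$
The premise holds for large $j$, because $\mu^j\le\mu<\infty$. Downward induction proves the claim for $j\ge j_0$, and monotonicity in $j$ covers the rest.

Now write $\Gamma=\sum_{j\ge0}\Gamma_j$, with $\Gamma_0=G^0*D$ and $\Gamma_j=(G^j-G^{j-1})*D$. Put $a_j=\min(2^{j\sigma},\mu)$. By the claim and (11),
$$\|\Gamma_j\|_1\le Ca_j^22^{-j\sigma},\qquad\|\Gamma_j\|_\infty\le Ca_j^22^{-j(1+\sigma)},\qquad\sum_{i\le j}\|\Gamma_i\|_1\le Ca_j .$$
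Hence $\|\Gamma\|_2\le C\sum_j2^{j(\sigma-1/2)}\le C$. In the triple convolution, take the supremum norm of the factor with the largest index. This gives
$$\|\Gamma*\Gamma*\Gamma\|_\infty\le C\sum_ja_j^42^{-j(1+\sigma)}\le CT(\mu).$$
By (4), $E\sum_x\ell(x)^2\le C\|\Gamma\|_1\|\Gamma\|_2^2\le C\mu$. Finally, Cauchy–Schwarz gives $\mu^2\le E|V|\cdot E\sum_x\ell(x)^2$. ∎

**Lemma 6.** *Let $\alpha>1$, and suppose that $\chi_t\ge p\mu_t$ for some $p>0$ and all $t<t_c$. Then $E\min(S_t,n)\le C_p\sqrt n$ for all $t<t_c$ and all real $n>0$.*

*Proof.* It suffices to treat integers $n\ge1$. Since $\frac d{dt}(1/\mu)\le-p$, we have $t_c-s\le1/(p\mu_s)$ for all $s<t_c$.

The level $t$ enters the avalanche only through independent indicators, with mean $b$, that a new barrier is below $t$. The relative order of those barriers does not depend on $t$. Let $\phi=\min(S,n)$, and let $W$ be the sum of the centered indicators drawn in the first $\phi$ steps. Then
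$$\frac{d}{db}E\phi=\frac{E[\phi W]}{b(1-b)},\qquad EW^2\le Kb(1-b)E\phi .$$
Using Cauchy–Schwarz, $\phi^2\le n\phi$ and $\dot b=1-b$, we get
$$\frac d{dt}\log E\phi\le\sqrt{Kn/(e^t-1)}\le\sqrt{Kn/t}.$$
Choose $s$ with $\mu_s=\sqrt n$. For $t\le s$ we have $E\phi\le\sqrt n$. Between $s$ and $t_c$, $\log E\phi$ grows by at most $2\sqrt{Kn/t_c}\,(t_c-s)\le C_p$. ∎

For a finite set $B$, let $\Pi_r(B)$ count the ordered pairs of points of $B$ at distance at most $r$. From here on a hat denotes the Fourier transform. For $r\ge1$, the inverse transform of $(1-r|q|)_+$ is nonnegative, and it is at least $c/r$ on $[-r,r]$. Therefore
$$\int_{|q|\le1/r}|\widehat{\mathbf 1_B}(q)|^2\,dq\ge\frac cr\,\Pi_r(B).\tag{13}$$
We also use $1-\cos qx\le2\rho_r(x)$ for $|q|\le1/r$.

*Proof of Theorem 2.* Let $1<\alpha<3/2$. Lemma 5 and (8) show that $\sum_kP_{\rm ret}(k)<1$. They also give $dt\asymp d\mu/\mu^2$ and the hypothesis of Lemma 6.

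*Upper bound.* By (5) and Lemma 5, $\kappa_t(n)\le EQ_\Gamma(m)\le C\mu T(\mu)$. The lag is at most $S+S'$. With $w(u)=E[S\,m(u)]$, Lemmas 2 and 5 therefore also give
$$n\,\kappa_t(n)\le E[S\,Q_\Gamma(m)]+EQ_w(m)\le C\mu^3T(\mu).$$
Thus (7) is at most
$$C\int_1^\infty T(\mu)\min(1,\mu^2/n)\frac{d\mu}{\mu^2}\le C\frac{T(\sqrt n)}{\sqrt n},$$
where we used $3-1/\sigma<1$.

*Lower bound.* We shall show that $\kappa_t(n)\ge c\mu T(\mu)$ whenever $\mu\ge C_2\sqrt n$, for a suitable constant $C_2$. Integrating in (7) then gives the result.

Let $O\subset V$ consist of the sites not selected in the last $n$ steps. A return to $O$ has lag greater than $n$, so $\kappa_t(n)\ge EQ_w(\mathbf 1_O)$ with $w(u)=P(u\in V)$. For any $\varepsilon>0$ we have $\mathbf 1\{\ell>0\}\ge2\varepsilon\ell-\varepsilon^2\ell^2$. Hence $w\ge2\varepsilon G-C\varepsilon^2\,\Gamma*\Gamma^2$ by (4). By (5) and Lemma 5,
$$\kappa_t(n)\ge2\varepsilon\,EQ_G(\mathbf 1_O)-C\varepsilon^2\mu T(\mu).$$
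Taking $\varepsilon$ small, it suffices to prove
$$EQ_G(\mathbf 1_O)\ge c\mu T(\mu).\tag{14}$$

We first show that
$$E\,\Pi_r(O)\ge c\mu_tr^{2\sigma}\qquad(1\le r\le\mu_t^{1/\sigma}).\tag{15}$$
Call a step *good* if its site lies in $O$ and is selected at most $R$ times in all. By Lemmas 5 and 6, the mean number of other steps is at most $C\mu_t/R+CR\sqrt n$. Choose $R$, and then $C_2$, so that this is at most $\mu_t/4$. Then $E|O|\ge3\mu_t/(4R)$, which gives (15) for bounded $r$.

For larger $r$, choose $s$ with $\mu_s=\delta r^\sigma$, where $\delta$ is a small constant. Cut the avalanche into its pieces of level $s$, whose mean number is $\mu_t/\mu_s$. By Lemma 4 and Wald's identity, the mean number of steps farther than $r/2$ from the starting site of their piece is at most $C\delta\mu_t\le\mu_t/4$.

Let $n_k$ count the remaining good steps in piece $k$, and let $S^{(k)}$ be the duration of that piece. Then $E\sum_kn_k\ge\mu_t/2$, and for any $\nu>0$,
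$$R^2\,\Pi_r(O)\ge\sum_kn_k^2\ge\nu\sum_k\big[n_k-\min(S^{(k)},\nu)\big].$$
Take $\nu$ to be a small constant times $\mu_s^2$. By Lemma 6, $E\sum_k\min(S^{(k)},\nu)\le C\sqrt\nu\,\mu_t/\mu_s\le\mu_t/4$. This proves (15).

Next define $s_j$ by $\mu_{s_j}=2^{j\sigma}$, and put $\Theta_j=\int_{s_{j-1}}^{s_j}g_s\,ds$. This even function has total mass $\sigma\log2$. By (3), $G_{s_j}$ is the convolution of $G_{s_{j-1}}$ with the convolution exponential of $\Theta_j$. Keeping its quadratic term, we obtain the pointwise bound
$$G_t\ge\mathbf 1_{\{0\}}+\sum_{j\ge1:\,s_j\le t}B_j,\qquad B_j=\tfrac12\,G_{s_{j-1}}*\Theta_j*\Theta_j .$$
Since $\hat G_s=\exp\int_0^s\hat g>0$ and $\hat\Theta_j$ is real, we have $\hat B_j\ge0$. For $|q|\le c_02^{-j}$, with $c_0$ small, Lemma 4 gives
$$\int_0^{s_j}\big(\chi_s-\hat g_s(q)\big)\,ds\le C2^{j\sigma}|q|^\sigma\le\tfrac12\sigma\log2 .$$
On this interval, therefore, $\hat\Theta_j\ge c$ and $\hat B_j\ge c2^{j\sigma}$. Parseval's identity, (13) and (15) yield
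$$EQ_{B_j}(\mathbf 1_O)\ge c2^{j(\sigma-1)}E\,\Pi_{2^j}(O)\ge c\mu_t2^{j(3\sigma-1)}.$$
Summing over $j$ and adding $E|O|\ge c\mu_t$ proves (14).

*Recurrence.* Let $\alpha\ge3/2$, and suppose that $\sum_kP_{\rm ret}(k)=1-p<1$. Constants may now depend on $p$. By (8), $\chi\ge p\mu$ for all $t<t_c$, so Lemma 6 applies. Put $\epsilon_t=\|e_t\|_1=EQ_g(\mathbf 1_\xi)$. By (3), $\frac d{dt}\log(\chi/\mu)=-\epsilon_t/\chi$. Hence
$$\int_0^{t_c}\frac{\epsilon_t}{\chi_t}\,dt<\infty.\tag{16}$$

Here $\lambda_r\le Cr^{-1/2}$. Let $r$ be a large constant times $\mu_t^2$, so that Lemma 4 gives $\langle g_s,\rho_{r/2}\rangle\le\chi_s/4$ for all $s\le t$. Then $\hat g_s(q)\ge\chi_s/2$ for $|q|\le1/r$. Also $B=\xi_t\cap[-r/2,r/2]$ has mean size at least $3\chi_t/4$. With $\nu$ a small constant times $\mu_t^2$, Lemma 6 gives
$$E\,\Pi_r(\xi_t)\ge E|B|^2\ge\nu\big(E|B|-E\min(KS,\nu)\big)\ge c\mu_t^3 .$$
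Since $\hat g_s^2\ge0$, (13) implies $EQ_{g_s*g_s}(\mathbf 1_{\xi_t})\ge c\chi_s^2\mu_t$.

Choose $t_1$ with $\mu_{t_1}=\mu_t/2$. By (3), $g_t\ge\int_{t_1}^t(g_s*g_s-e_s)\,ds$. Also $Q_{e_s}(\mathbf 1_{\xi_t})\le|\xi_t|\,\epsilon_s$. Therefore
$$\epsilon_t\ge c\mu_t\int_{t_1}^t\chi_s^2\,ds-\chi_t^2\int_{t_1}^t\frac{\epsilon_s}{\chi_s}\,ds .$$
The first integral is at least $\chi_{t_1}\log2\ge c\mu_t$. The second tends to zero as $t\uparrow t_c$, by (16). Thus $\epsilon_t\ge c\chi_t^2$ near $t_c$. This contradicts (16), because $\int_0^{t_c}\chi\,dt=\infty$. ∎

In summary, reading the exponents from the cumulative distributions, the interval reported in [6] as a single regime of varying exponents contains three. For $1<\alpha\le4/3$ the activity is transient and $\tau=3/2$. For $4/3<\alpha<3/2$ it is still transient, and $\tau=1/(2\alpha-2)$ falls to $1$, the smallest value that a summable power law allows. For $\alpha\ge3/2$ it is recurrent. This is consistent with the minimum of $\tau$ observed near $\alpha=1.6$. The jump exponent is unaffected by these transitions and equals $\alpha$ for all $1<\alpha\le2$. Since $\pi\le\alpha$ for every $\alpha>1$, the short range value $\pi\approx3.2$ cannot be reached before $\alpha\approx3.2$.

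We close with an interpretation, which is not part of the proofs. The two branches of $\tau$ correspond to the two kinds of return distinguished in [7]. A site may wait for its own barrier to become the minimum, which gives the tail $n^{-1/2}$. Alternatively, the activity may come back and update it, which gives $n^{1-1/(2\alpha-2)}$. In terms of the effective dimension $2/(\alpha-1)$, the values $\alpha=4/3$ and $\alpha=3/2$ correspond to $6$ and $4$. These are the upper critical dimensions proposed in [5] and [14], respectively, and here they mark two different transitions.

Our estimates concern cumulative tails, and we have not proved pointwise asymptotics for $P_{\rm jump}$ or $P_{\rm ret}$. The values of $\tau$ for $\alpha\ge3/2$ and of $\pi$ for $\alpha>2$ remain open.

**References**

[1] P. Bak and K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).

[2] M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E **53**, 414 (1996).

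[3] H. Flyvbjerg, K. Sneppen and P. Bak, Phys. Rev. Lett. **71**, 4087 (1993).

[4] J. de Boer, A. D. Jackson and T. Wettig, Phys. Rev. E **51**, 1059 (1995).

[5] R. Cafiero, P. De Los Rios, A. Valleriani and J. L. Vega, arXiv:cond-mat/9906337.

[6] P. M. Gleiser, F. A. Tamarit and S. A. Cannas, arXiv:cond-mat/9907084.

[7] P. De Los Rios, M. Marsili and M. Vendruscolo, Phys. Rev. Lett. **80**, 5746 (1998).

[8] R. Meester and D. Znamenski, Ann. Probab. **31**, 1986 (2003); Commun. Math. Phys. **246**, 63 (2004).

[9] O. Hénard, arXiv:2611.21862; arXiv:2608.10992.

[10] S. Maslov, Phys. Rev. Lett. **77**, 1182 (1996).

[11] T. Hutchcroft, arXiv:2508.18807.

[12] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[13] C. M. Newman, J. Stat. Phys. **45**, 359 (1986); T. Hutchcroft, arXiv:2106.06400.

[14] S. Boettcher and M. Paczuski, arXiv:cond-mat/9911273.
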